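# K-semistability implies polystability of the tangent sheaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the adapted tangent sheaf of a K-semistable log Fano pair with arbitrary rational coefficients is slope polystable. Moreover, a quasi-étale cover of the pair is a product of K-semistable pairs with stable tangent sheaves. The proof is algebraic. For Kähler–Einstein pairs we also prove polystability of the adapted canonical extension, with no restriction on the rational coefficients.

## 1. Introduction

We work over $\mathbb C$. A *log Fano pair* is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\mathbb Q$-divisor, such that $L=-(K_X+\Delta)$ is ample. Put $n=\dim X$, $V=L^n$ and $\deg D=D\cdot L^{n-1}$.

An *adapted cover* is a finite Galois morphism $\rho:Y\to X$, with group $G$, such that $Y$ is normal and $\rho^*\Delta$ is integral. The *adapted tangent sheaf* $\mathcal T_\rho\subset\rho^{[*]}T_X$ is the reflexive sheaf generated by
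$$x_1^a\partial_1,\ \partial_2,\ \dots,\ \partial_n$$
over a general point of each prime divisor $\{x_1=0\}$, where $a$ is its coefficient in $\Delta$. Let $0\to\mathcal O_X\to\mathcal E_X\to T_X\to0$ be the extension with class $c_1(L)$. The *adapted canonical extension* $\mathcal E_\rho$ is the preimage of $\mathcal T_\rho$ in $\rho^{[*]}\mathcal E_X$.

Slopes on $Y$ are taken with respect to $\rho^*L$. A $G$-sheaf is *orbifold stable* if its $G$-invariant subsheaves of intermediate rank have strictly smaller slope.

### Previous results

- Tian [Ti] proved that the canonical extension of a Kähler–Einstein Fano manifold is polystable. Li [Li] proved semistability of both sheaves for log smooth K-semistable pairs.
- For $\Delta=0$, Druel, Guenancia and Păun [DGP] proved semistability in the K-semistable case. Assuming a Kähler–Einstein metric, they obtained polystability and a product decomposition. Höring [Hö] derives a product decomposition from a given splitting of $T_X$.
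- Dailly [Da, Theorem A] proved that $\mathcal T_\rho$ and $\mathcal E_\rho$ are polystable if $(X,\Delta)$ has a Kähler–Einstein metric, $\Delta$ has standard coefficients, and $\rho$ is strictly adapted.
- For arbitrary rational coefficients, Guenancia proved that K-semistability implies semistability of $\mathcal E_\rho$ [XZ2, Theorem 5.8 and Appendix B]. Slope bounds in terms of the $\delta$-invariant are in [XZ2, Lemma 5.9] and [HI]. De Borbon [dB] proved parabolic polystability of the tangent bundle for log smooth Kähler–Einstein pairs.

The stability statements in this list are all proved analytically, and the polystability statements all assume a Kähler–Einstein metric. An algebraic proof of semistability was asked for by Li [Li], and is an open problem in the list of Xu and Zhuang [XZ1, §2.2].

### New results

**Theorem A.** *Let $(X,\Delta)$ be a K-semistable log Fano pair.*

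1. *For every adapted cover, $\mathcal T_\rho$ is polystable.*
2. *There is a finite quasi-étale morphism $X_1\times\dots\times X_l\to X$ under which $\Delta$ pulls back to $\sum\mathrm{pr}_i^*\Delta_i$, where each $(X_i,\Delta_i)$ is a K-semistable log Fano pair with orbifold stable tangent sheaf.*
3. *If $X$ has Picard number one, then $\mathcal T_\rho$ is orbifold stable.*

Thus polystability of the tangent sheaf needs neither standard coefficients nor a Kähler–Einstein metric. To my knowledge this is new even for manifolds, where it says that *every K-semistable Fano manifold is a product of Fano manifolds with stable tangent bundles*. The proof uses no metrics, so it also solves the problem of Xu and Zhuang on semistability of $T_X$.

The other half of Dailly's theorem extends as follows.

**Theorem B.** *Let $(X,\Delta)$ be a log Fano pair with a singular Kähler–Einstein metric (equivalently, a K-polystable pair [LXZ]). For every adapted cover, $\mathcal E_\rho$ is polystable. It is a direct sum of at most $1+\dim\operatorname{Aut}(X,\Delta)$ orbifold stable sheaves. In particular, it is orbifold stable if $(X,\Delta)$ is K-stable.*

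Section 7 shows that the condition $\delta(X,\Delta)\ge1$ in Theorem A cannot be lowered, and that Theorem B fails for K-semistable pairs.

Theorem A is the main result. A subsheaf of maximal slope defines an algebraic foliation. We filter $H^0(X,mL)$ by Harder–Narasimhan slopes on the space of leaves. K-semistability bounds the mean slope from above, and the Brunn–Minkowski inequality bounds the harmonic mean from below. When the bounds meet, $L$ splits as a sum of two nef classes, which define the factors.

The combination of basis-type divisors with Harder–Narasimhan filtrations is inspired by [CP], and the use of semipositivity for foliations by [Ou]. The proof of Theorem B follows the analytic strategy of [Ti, DGP, Da].

### Conventions and standard facts

We omit pull-back symbols for $\mathbb Q$-Cartier divisors. "Large" integers are sufficiently large and divisible. Put $R_m=H^0(X,mL)$ and $h_m=\dim R_m$. We use the following facts.

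**(K)** [FO, BJ] If $(X,\Delta)$ is K-semistable and $0<\eta<1$, then for large $m$ the pair $\bigl(X,\Delta+\frac{1-\eta}{mh_m}\sum\operatorname{div}s_i\bigr)$ is klt for every basis $(s_i)$ of $R_m$.

**(S)** [HL, Chapters 3 and 7] Finite pull-back preserves semistability. Both $\mu_{\max}$ and $\mu_{\min}$ are additive under tensor products modulo torsion. By Flenner's theorem, for large $k$ the Harder–Narasimhan filtration of a given sheaf with respect to an ample $H$ restricts to the Harder–Narasimhan filtration on a general complete intersection curve of members of $|kH|$.

**(P)** Let $g:\tilde Z\to T$ be a fibration of a smooth projective variety over a smooth curve. If $M\sim_{\mathbb Q}0$ is a $\mathbb Q$-divisor with simple normal crossing support, then $g_*\mathcal O(K_{\tilde Z/T}+\lceil M\rceil)$ is nef. This is Fujita's theorem [Fu] applied to a resolution of the associated cyclic cover.

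## 2. Reduction to foliations

By Galois descent, the invariant saturated subsheaves of $\mathcal T_\rho$ are the sheaves $\mathcal F_\rho=\rho^{[*]}\mathcal F\cap\mathcal T_\rho$ with $\mathcal F\subset T_X$ saturated. The same holds for $\mathcal E_\rho$ and $\mathcal E_X$.

Call a prime divisor *$\mathcal F$-invariant* if the vector fields coming from $\mathcal F$ are tangent to it. Write $\Delta=\Delta^v+\Delta^h$, where $\Delta^v$ consists of the invariant components.

Along an invariant component, $\mathcal F_\rho=\rho^*\mathcal F$. Along any other component $\{x_1=0\}$, choose a frame of $\mathcal F$ with $v_1(x_1)=1$ and $v_i(x_1)=0$ for $i>1$. Then $x_1^av_1,v_2,\dots$ is a frame of $\mathcal F_\rho$. Hence
$$c_1(\mathcal F_\rho)=\rho^*\bigl(c_1(\mathcal F)-\Delta^h\bigr).\tag{2.1}$$
In particular, orbifold stability does not depend on $\rho$.

**Lemma 2.1.** *Let $\mathcal G$ be a reflexive $G$-sheaf. Suppose that every invariant saturated subsheaf of slope $\mu_{\max}(\mathcal G)$ has slope $\mu(\mathcal G)$ and is a direct summand. Then $\mathcal G$ is polystable.*

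*Proof.* The maximal destabilizing subsheaf is invariant, so $\mathcal G$ is semistable. Take a direct sum of stable reflexive subsheaves of slope $\mu(\mathcal G)$ that has maximal rank. It is saturated and contains every such subsheaf, so it is invariant. A nonzero complement would contain another such subsheaf. ∎

Sections 3–5 prove the following statement.

**Theorem 2.2.** *Let $(X,\Delta)$ be K-semistable. Let $\mathcal F\subset T_X$ be an algebraically integrable foliation of rank $0<r<n$ with $\mu_{\min}(\mathcal F)\ge0$. Put*
$$q=n-r,\qquad N=L+K_{\mathcal F}+\Delta^h,$$
*and suppose that $\deg N\le qV/n$. Then equality holds, and there are contractions $f_i:X\to B_i$ $(i=1,2)$ such that:*

- *$(f_1,f_2):X\to B_1\times B_2$ is finite and surjective;*
- *$\mathcal F$ is the foliation defined by $f_1$;*
- *no component of $\Delta$, or of the ramification divisor of $(f_1,f_2)$, dominates both $B_1$ and $B_2$.*

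*Proof of Theorem A.* Let $\mathcal F_\rho\subsetneq\mathcal T_\rho$ be nonzero, invariant and saturated, of slope $\mu_{\max}(\mathcal T_\rho)>0$.

The Lie bracket gives a linear map $\bigwedge^2\mathcal F\to T_X/\mathcal F$. In codimension one it induces a map $\bigwedge^2\mathcal F_\rho\to\mathcal T_\rho/\mathcal F_\rho$. Indeed, along $\Delta^h$ the target equals $\rho^*(T_X/\mathcal F)$, and along $\Delta^v$ the brackets are tangent to the divisor and so lie in $\mathcal T_\rho$. This map vanishes by (S), because its source has minimal slope $2\mu_{\max}(\mathcal T_\rho)$. So $\mathcal F$ is a foliation.

Since $\mathcal F_\rho\subset\rho^{[*]}\mathcal F$, we have $\mu_{\min}(\mathcal F)>0$. Thus $\mathcal F$ is ample on general complete intersection curves. It is algebraically integrable by the theorem of Bogomolov and McQuillan [KST, Theorem 1]. By (2.1), $\deg N\le qV/n$. Theorem 2.2 therefore applies, and gives $\mu(\mathcal F_\rho)=\mu(\mathcal T_\rho)$.

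By purity, $(f_1,f_2)$ is étale over a product $U_1\times U_2$ of smooth dense open sets. It corresponds to a finite index subgroup $\Lambda\subset\pi_1(U_1)\times\pi_1(U_2)$. The groups $\Lambda_i=\Lambda\cap\pi_1(U_i)$ define finite normal covers $X_i\to B_i$ and a finite morphism $X_1\times X_2\to X$.

Every conjugate $g$ of a meridian around a divisor outside $U_1\times U_2$ lies in one of the two factors $\pi_1(U_i)$. So $g^e\in\Lambda$ if and only if $g^e\in\Lambda_1\times\Lambda_2$. The ramification indices over $B_1\times B_2$ therefore agree, and $X_1\times X_2\to X$ is quasi-étale.

The pull-back of $\Delta$ has the form $\mathrm{pr}_1^*\Delta_1+\mathrm{pr}_2^*\Delta_2$. Checking in codimension one, we get $\mathcal T_\rho=\mathcal F_\rho\oplus\mathcal F'_\rho$, where $\mathcal F'$ is defined by $f_2$. Lemma 2.1 gives (1).

If $\mathcal T_\rho$ is not orbifold stable, such an $\mathcal F$ exists. The contraction $f_1$ then shows that $X$ has Picard number at least two, which gives (3). The pairs $(X_i,\Delta_i)$ are log Fano. They are K-semistable, because K-semistability passes to quasi-étale covers [LZ] and to factors of products [Zh]. Induction on the dimension gives (2). ∎

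## 3. Two lemmas on linear series

Write $S_j=H^0(\mathbb P^q,\mathcal O(j))$.

**Lemma 3.1.** *Let $\mathcal G$ be a torsion-free sheaf on $\mathbb P^q$, $q\ge1$, with $\mu_{\max}(\mathcal G)\le a$, where $a\ge0$. For every subspace $W\subset H^0(\mathcal G)$ and every $j\ge0$,*
$$\dim(S_jW)\ge\Bigl(\frac{a+j}{a+q}\Bigr)^q\dim W .$$

*Proof.* We may assume that $j\ge q$ and $W\neq0$. On the locally free locus of $\mathcal G$, filter $W\otimes\mathcal O$ by the kernels of the jet maps. The $i$-th graded piece, of rank $w_i$ say, embeds in $\mathcal G\otimes\operatorname{Sym}^i\Omega_{\mathbb P^q}$. The degrees of the pieces sum to zero, and $\Omega_{\mathbb P^q}$ is semistable of slope $-(q+1)/q$. So (S) gives
$$\sum_i i\,w_i\le\frac{q}{q+1}\,a\dim W.\tag{3.1}$$

Take affine coordinates $y$ centred at a general point, and a local frame $(e_l)$ of $\mathcal G$. Order the monomials $y^\alpha e_l$ first by $|\alpha|$, then lexicographically, then by $l$. The lowest terms of elements of $W$ form a set $\{y^\alpha e_l:\alpha\in A_l\}$ of cardinality $\dim W$. Exactly $w_i$ of them have degree $i$.

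The set $\hat A_l=A_l+[0,1)^q$ has volume $|A_l|$. Write this volume as $b_l^q/q!$. Among subsets of the positive orthant with this volume, the simplex of side $b_l$ minimizes the mean of the sum of the coordinates, and the minimum is $qb_l/(q+1)$. By (3.1), the mean of the $b_l$ with weights $|A_l|$ is therefore at most $a+(q+1)/2\le a+q$.

The lowest terms of $S_jW$ include all $y^{\alpha+\beta}e_l$ with $\alpha\in A_l$ and $|\beta|\le j$. For each $l$, the corresponding unit cubes cover the Minkowski sum of $\hat A_l$ and the simplex of side $j-q$. By the Brunn–Minkowski inequality,
$$\dim(S_jW)\ge\sum_{A_l\ne\emptyset}|A_l|\Bigl(1+\frac{j-q}{b_l}\Bigr)^q .$$
The function $b\mapsto(1+(j-q)/b)^q$ is convex and decreasing, so Jensen's inequality concludes the proof. ∎

**Lemma 3.2.** *Fix a resolution $Z\to X$ and $c>0$. There is $\eta>0$ with the following property for large $m$. If $W\subset R_m$ has dimension at least $(1-\eta)h_m$, then for every $z\in Z$ some element of $W$ has multiplicity at most $cm$ at $z$.*

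*Proof.* Choose $m_0$ such that $m_0L$ is base point free and $m_0L\sim A+E$ on $Z$, with $A$ very ample and $E\ge0$. Put
$$b=1+\max_z\operatorname{mult}_zE,\qquad j=\lfloor m\min(c/b,1/m_0)\rfloor .$$
Given $z$, choose $y_0,\dots,y_n\in H^0(A)$ with $y_0(z)\neq0$ such that the $y_i/y_0$ are local coordinates at $z$. Multiply the forms of degree $j$ in the $y_i$ by $s_E^j$, and by a section of $(m-jm_0)L$ that does not vanish at $z$. We obtain a subspace of $R_m$ of dimension $\binom{j+n}{n}$ whose nonzero elements have multiplicity at most $bj\le cm$. It meets $W$ nontrivially if $\eta$ is small, independently of $z$ and $m$. ∎

We also recall that on a smooth variety $v(D)\le A(v)\max_z\operatorname{mult}_zD$, for every effective divisor or ideal $D$ and every divisorial valuation $v$ with log discrepancy $A(v)$. This has the following consequence.

**(M)** Let $0<c_0\le1$. A log smooth sub-pair with coefficients at most $1-c_0$ remains sub-klt after adding an effective $\mathbb Q$-divisor, or a power of an ideal, whose multiplicity is everywhere less than $c_0$.

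## 4. A polarization on the space of leaves

Assume the hypotheses of Theorem 2.2. Fix a log resolution $\pi:Z\to X$ and a fibration $f:Z\to B$ inducing $\mathcal F$, with $B$ smooth and projective of dimension $q$. Write $K_Z+\Delta_Z=-L$, and let $F$ denote a general fibre. A prime divisor on $X$ is $\mathcal F$-invariant exactly when it does not dominate $B$.

A *divisor over $B$* is a $\mathbb Q$-Cartier divisor on a normal projective birational model of $B$, identified with its pull-backs. For such a divisor put
$$\gamma(D)=\frac{n}{qV}\,f^*D\cdot L^{n-1},$$
computed on a suitable model of $Z$. If $H$ is ample on a model of $B$, put $\deg_HD=D\cdot H^{q-1}/H^q$.

The next lemma is a form of the Minkowski problem of Lehmann and Xiao [LX]. We prove it by a variational argument in the style of Yuan [Yu].

**Lemma 4.1.** *For every $\eta>0$ there is an ample $\mathbb Q$-divisor $H$ on a smooth model $B_H$ such that $\gamma(H)=1$ and*
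$$|\deg_HD-\gamma(D)|\le\eta\,\gamma(D)\quad\text{for all nef divisors $D$ over $B$.}$$
*The model $B_H$ can be chosen to dominate any given model.*

*Proof.* We use Siu's inequality $\operatorname{vol}(D_1-D_2)\ge D_1^d-dD_1^{d-1}D_2$ for nef divisors in dimension $d$, and Fujita approximation [La, §2.2 and §11.4].

If $D$ is nef, Siu's inequality shows that $q\gamma(D)L-f^*D$ is pseudo-effective. Hence, for nef $D_1,\dots,D_q$,
$$(L^r\cdot F)\,(D_1\cdots D_q)\le q^qV\prod\gamma(D_i).\tag{4.1}$$
So $v=\sup\{H^q: H\text{ nef and big},\ \gamma(H)=1\}$ is positive and finite. Since $\gamma\ge0$ on effective divisors, Fujita approximation gives $\operatorname{vol}(D)\le v\,\gamma(D)^q$ for every big $D$.

Let $t>0$ be small and rational. Choose $H$ with $\gamma(H)=1$ and $H^q>(1-t^2)v$. After a perturbation, $H$ is ample on a smooth model as high as we wish. For nef $D$ with $\gamma(D)=1$,
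$$H^q(1\pm qt\deg_HD)\le\operatorname{vol}(H\pm tD)\le\frac{(1\pm t)^q}{1-t^2}\,H^q .$$
Thus $\deg_HD=1+O(t)$, with a constant depending only on $q$. The case $\gamma(D)=0$ follows from (4.1). ∎

A *$k$-curve* is a general complete intersection $C\subset B_H$ of $q-1$ members of $|kH|$. If $q=1$, it is $B_H$ itself. Let $Z_C$ be the normalization of the main component of $Z\times_BC$. An effective $\mathbb Q$-Cartier divisor $D$ on $Z_C$ is *generically klt* if $(F,(\Delta_Z+D)|_F)$ is sub-klt for a general fibre $F$ of $Z_C\to C$.

On $B_H$, on $C$, and on their finite covers, we normalize slopes so that $H$ has degree one.

**Proposition 4.2.** *For every $\eta>0$ there is an ample $\mathbb Q$-divisor $H$ on a smooth model $B_H$, with $\gamma(H)=1$, such that the following holds for all large $k$. If $C$ is a $k$-curve and $D\sim_{\mathbb Q}L-\tau H$ is effective and generically klt on $Z_C$, then $\tau\le1+\eta$.*

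*Proof.* We construct a vector bundle $\mathcal W$, independent of $H$, $C$ and $D$, whose maximal slope bounds $\tau$.

**Step 1: the bundle.** Weak semistable reduction [AK, Theorem 0.3 and Lemma 6.1] gives an alteration $B'\to B$, of degree $d$ say, with $B'$ smooth. It also gives a normal Gorenstein modification $Z'$ of the main component of $Z\times_BB'$ such that $f':Z'\to B'$ is flat with reduced fibres.

Let $T\to B'$ be a morphism from a smooth variety whose image meets a suitable dense open set. Then $Z'_T$ is Gorenstein and regular in codimension one, hence normal. Its relative canonical divisor is the pull-back of $K_{Z'/B'}$.

Let $\Theta\ge0$ be the fractional part of the horizontal part of $\Delta_Z$, so that $\pi_*\Theta=\Delta^h$. Represent $L$ by the divisor $-(K_Z+\Delta_Z)$. Then $L+\Theta$ is the sum of an integral divisor and a vertical $\mathbb Q$-divisor on $Z$. Put
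$$N'=K_{Z'/B'}+L+\Theta,$$
and fix an integer $e>0$ such that $eN'$ is Cartier.

By [EGA, §7.7] there is a coherent sheaf $\mathcal Q$ on $B'$ with $f'_{T*}\mathcal O(eN')=\mathcal Q_T^\vee$ for every base change. Blow up $B'$, and base change $Z'$, so that $\mathcal Q$ modulo torsion is locally free. Then
$$\mathcal W=f'_*\mathcal O(eN')$$
is locally free, and its formation commutes with the base changes $T\to B'$ above. Extend $\gamma$ and $\deg_H$ to divisors over $B'$ by the same formulas divided by $d$.

**Step 2: every subbundle $\mathcal S\subset\mathcal W$, on any smooth model over $B'$, satisfies $\gamma(\det\mathcal S)\le e\operatorname{rk}\mathcal S$.**

By base change we may assume that the model is $B'$. Let $X'$ be the normalization of $X$ in $\mathbb C(Z')$. Outside a subset of codimension two, $X'$ is an open subset of the smooth locus of $f'$.

The divisorial branch locus of $X'\to X$ is vertical, hence $\mathcal F$-invariant. Near a general point of it, the cover extracts a root of a local first integral of $\mathcal F$. So $T_{Z'/B'}$ is the pull-back of $\mathcal F$ in codimension one on $X'$, and $N'$ is the pull-back of $N$ there.

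Filter $f'^*\mathcal S$ by the kernels of the jet maps along the fibres of $f'$. The filtration is finite because the general fibre is integral. Its graded pieces embed in $\mathcal O(eN')\otimes\operatorname{Sym}^i\Omega_{Z'/B'}$. Since $\mu_{\min}(\mathcal F)\ge0$, fact (S) shows that their slopes on $X'$ are at most $de\deg N\le de\,qV/n$. This is the claim.

**Step 3: choice of $H$.** Apply Lemma 4.1 with a small $\eta'$. By flattening, we can take $B_H$ so high that its normalization $\sigma:B'_H\to B_H$ in $\mathbb C(B')$ maps to $B'$.

The estimate of Lemma 4.1 also holds for nef divisors over $B'$. Indeed, such a divisor lives on a finite cover of a smooth model of $B$. Its norm is nef, and taking the norm multiplies both $\gamma$ and $\deg_H$ by $d$.

Fix an ample $A'$ on $B'$, independent of $\eta'$, with $\mathcal W^\vee(A')$ globally generated. A saturated subsheaf of $\mathcal W$ on $B'_H$, of rank $s$, defines a subbundle $\mathcal S$ with the same $H$-degree on a higher model. The divisor $A'-\frac1s\det\mathcal S$ is nef. Applying the estimate to it and to $A'$ gives
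$$\tfrac1s\deg_H\det\mathcal S\le(1-\eta')\tfrac1s\gamma(\det\mathcal S)+2\eta'\gamma(A')\le e+2\eta'\gamma(A').$$
Choose $\eta'$ so that $\mu_{\max}(\mathcal W)\le e+\eta/2$ on $B'_H$.

**Step 4: restriction.** Fix $j\geq1$. For large $k$ and a $k$-curve $C$, the curve $C'=\sigma^{-1}(C)$ is smooth and irreducible, and
$$j\mu_{\max}(\mathcal W|_{C'})+\mu(\sigma_*\mathcal O)\le\mu_{\max}\bigl((\sigma_*\mathcal W^{\otimes j})|_C\bigr)=\mu_{\max}(\sigma_*\mathcal W^{\otimes j})\le j\mu_{\max}(\mathcal W).$$
The first inequality follows from $\mu(\sigma_*\mathcal G)=\mu(\mathcal G)+\mu(\sigma_*\mathcal O)$. The equality is Flenner's theorem. The last inequality follows from adjunction and (S). Choosing $j$ large first, we get $\mu_{\max}(\mathcal W|_{C'})\le e+\eta$ for all large $k$.

**Step 5: semipositivity.** Let $D$ be as in the statement. Choose a smooth finite cover $T\to C'$ so ramified that $\tau H$ is integral on $T$ and $N'$ is an integral Weil divisor on $Z'_T$. This is possible because the fibres are reduced and the non-integral part of $N'$ is vertical.

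Put $M=L-\tau H-D\sim_{\mathbb Q}0$. Let $\tilde Z\to Z'_T$ be a log resolution of $M$, with projection $g:\tilde Z\to T$. By (P),
$$\mathcal A=g_*\mathcal O(K_{\tilde Z/T}+\lceil M\rceil)$$
is nef. On a general fibre, $K_{\tilde Z/T}+M$ is, up to a principal divisor, the discrepancy divisor of $(F,(\Delta_Z+D)|_F)$. The round-up of that divisor is effective, so $\mathcal A\ne0$.

On $Z'_T$ we have $K_{Z'_T/T}+\lceil M\rceil\le N'-\tau H$. Multiplication of sections therefore gives a nonzero map $\mathcal A^{\otimes e}\to\mathcal W_T(-e\tau H)$. Hence $e\tau\le\mu_{\max}(\mathcal W|_{C'})\le e+\eta$. ∎

## 5. Proof of Theorem 2.2

Let $\varepsilon>0$ be small and rational. Take $H$ from Proposition 4.2 with $\eta=\varepsilon^3$. Let $f_H:Z_H\to B_H$ be a model of $f$, with $Z_H$ smooth and dominating $Z$. Put $\mathcal V_m=f_{H*}\mathcal O(mL)$, so that $H^0(\mathcal V_m)=R_m$.

Let $\mathcal V_m^{\ge a}$ denote the Harder–Narasimhan filtration. For $0\ne s\in R_m$ put
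$$\lambda(s)=\tfrac1m\max\{a:s\in H^0(\mathcal V_m^{\ge a})\}\ \ge0 .$$
Choose a basis of $R_m$ compatible with this filtration, and let $\mathbb E$ denote the average over that basis.

**Step 1: the mean of $\lambda$.**

*Claim.* Suppose that $\bigl(X,\Delta+\sum\frac{c_i}{m}\operatorname{div}s_i\bigr)$ is klt, with $s_i\in R_m$ and $c_i\in\mathbb Q_{>0}$. Let $\tau<\sum c_i\lambda(s_i)$ be rational. Then for large $k$ and a $k$-curve $C$, there is a generically klt effective divisor $D\sim_{\mathbb Q}(\sum c_i)L-\tau H$ on $Z_C$.

To prove this, write $\tau=\sum c_i\tau_i$ with rational $\tau_i<\lambda(s_i)$. By (S), the bundle $\mathcal V_m^{\ge m\lambda(s_i)}|_C$ has minimal slope $m\lambda(s_i)$. So for large $p$, its $p$-th tensor power twisted by $-pm\tau_iH$ is globally generated.

Multiplication gives a linear subsystem of $|pm(L-\tau_iH)|$ on $Z_C$ whose restriction to a general fibre contains $p\operatorname{div}s_i$. Let $D_i$ be a general member. By Bertini's theorem on a log resolution of the base ideals, $D=\sum\frac{c_i}{pm}D_i$ is generically klt. This proves the claim.

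By (K), for large $m$ the claim applies to our basis with $c_i=(1-\varepsilon^3)/h_m$. Add a general effective divisor $\mathbb Q$-linearly equivalent to $\varepsilon^3L$. Proposition 4.2 then gives
$$\mathbb E\lambda\le\frac{1+\varepsilon^3}{1-\varepsilon^3}\le1+4\varepsilon^3.\tag{5.1}$$

**Step 2: the harmonic mean.** Fix a finite morphism $\phi_0:B_H\to\mathbb P^q$ with $\phi_0^*\mathcal O(1)=k_0H$, and put $\lambda'=\lambda+k_0q/m$. If $\mathcal G$ is the graded piece of $\mathcal V_m$ of slope $m\lambda$, then $\mu_{\max}(\phi_{0*}\mathcal G)\le m\lambda/k_0$ by adjunction and (S).

Let $t>0$ be rational. Apply Lemma 3.1 to the corresponding graded piece of $R_m$, with $j=q+tm/k_0$. Summing over the pieces gives
$$1+qt\,\mathbb E\frac1{\lambda'}\le\mathbb E\Bigl(1+\frac t{\lambda'}\Bigr)^q\le\frac{h^0\bigl(Z_H,mL+(tm+qk_0)H\bigr)}{h_m}.$$
As $m\to\infty$, the right side tends to $(L+tH)^n/V$. This is $1+qt+O(t^2)$, since $\gamma(H)=1$. Taking $t$ small and then $m$ large, we get $\mathbb E(1/\lambda')\le1+\varepsilon^3$.

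Together with (5.1), this gives, for large $m$,
$$\mathbb E\,\frac{(\lambda'-1)^2}{\lambda'}\le6\varepsilon^3 .$$
If $\lambda<1-\varepsilon$ and $m$ is large, then $(\lambda'-1)^2/\lambda'\ge\varepsilon^2/4$. Hence the subspace $\{\lambda\ge1-\varepsilon\}\subset R_m$ has dimension at least $(1-24\varepsilon)h_m$.

**Step 3: a bound for all effective divisors.** Let $\varepsilon$ be small enough, depending only on $(Z,\Delta_Z)$. By Lemma 3.2, (M) and Bertini's theorem, the pair $(X,\Delta+\frac2m\operatorname{div}s)$ is klt for a general $s$ in this subspace. Fix such $m$ and $s$, and then a large $k$. For a $k$-curve $C$, the claim gives a generically klt effective divisor
$$D_0\sim_{\mathbb Q}2L-2(1-2\varepsilon)H .$$

Now let $D_1\sim_{\mathbb Q}L-\tau H$ be any effective divisor on $Z_C$. The multiplicities of $D_1|_F$ are at most $L\cdot A_Z^{r-1}\cdot F$, where $A_Z$ is a fixed very ample divisor on $Z$. By (M), there is a rational $\alpha\in(0,1)$, independent of $\varepsilon$, $C$ and $D_1$, such that $2\alpha D_1$ is generically klt.

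By convexity, $\frac{1-\alpha}2D_0+\alpha D_1$ is generically klt. Proposition 4.2 gives $(1-\alpha)(1-2\varepsilon)+\alpha\tau\le1+\varepsilon^3$. Thus
$$\tau\le\tau_0:=1+3\varepsilon/\alpha.\tag{5.2}$$

**Step 4: almost all sections are sums of products.** Keep this $k$, and let $m$ vary again. Let $\phi:B_H\to\mathbb P^q$ be given by $q+1$ general sections of $kH$. The preimage of a general line is a $k$-curve. Put $\mathcal G_m=\phi_*\mathcal V_m$ and $a=\tau_0m/k$.

By (5.2), the restriction of $\mathcal G_m$ to a general line has no summand of degree greater than $a$. So $\mu_{\max}(\mathcal G_m)\le a$. Fix a very general hyperplane $\Pi$. If $q\ge2$, then $\mathcal G_m|_\Pi$ is torsion-free, and $\mu_{\max}(\mathcal G_m|_\Pi)\le a$ for the same reason.

Put $M_j=H^0(\mathcal G_m(j))=H^0(Z_H,mL+jkH)$. Its restriction to $\Pi$ has dimension $d_j=\dim M_j-\dim M_{j-1}$. Lemma 3.1 on $\Pi$ gives
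$$d_j\le\Bigl(\frac{a+j+q-1}{a}\Bigr)^{q-1}d_0\qquad(-a<j\le0).$$
For $q=1$ this is the obvious inequality $d_j\le d_0$. Asymptotic Riemann–Roch on the preimage of $\Pi$ in $Z_H$, together with $H\cdot L^{n-1}=qV/n$, gives
$$d_0\le(1+o(1))\frac{kq}{m}h_m .$$

Fix a rational $t\in(0,1)$. Put $j_0=tm/k$ and $u=(1-t/\tau_0)^q$. Summing over $-j_0<j\le0$ gives
$$\dim M_{-j_0}\ge\bigl(1-\tau_0(1-u)-o(1)\bigr)h_m .$$
By Lemma 3.1 on $\mathbb P^q$, we have $\dim(S_{j_0}M_{-j_0})\ge(u^{-1}-o(1))\dim M_{-j_0}$. Since $u\ge(1-t)^q$, we conclude that
$$\dim(S_{j_0}M_{-j_0})\ge\Bigl(1-\frac{3\varepsilon}{\alpha(1-t)^q}-o(1)\Bigr)h_m.\tag{5.3}$$
This subspace of $R_m$ is spanned by products of a section of $mtH$ and a section of $m(L-tH)$.

**Step 5: two nef classes.** Let $A_\varepsilon\in N^1(Z)_{\mathbb R}$ be the push-forward of $f_H^*H$ to the fixed variety $Z$. It is numerically trivial on a general fibre of $f$, and $A_\varepsilon\cdot L^{n-1}=qV/n$.

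Fix $t$ and $c>0$. By (5.3) and Lemma 3.2, the following holds for small $\varepsilon$. For each $z\in Z$, both $tA_\varepsilon$ and $L-tA_\varepsilon$ have effective representatives of multiplicity at most $c$ at $z$. In particular both classes are pseudo-effective, so the $A_\varepsilon$ are bounded. Let $A$ be a limit along a sequence $\varepsilon\to0$.

For every integral curve $\Gamma\subset Z$ there is $b_\Gamma\ge0$ such that $D\cdot\Gamma\ge-b_\Gamma\operatorname{mult}_\Gamma D$ for all effective $D$. Indeed, if $D$ is integral and $i=\operatorname{mult}_\Gamma D$, its leading term is a nonzero section of $\mathcal O(D)\otimes\operatorname{Sym}^i\Omega_Z$ on the normalization of $\Gamma$.

Letting $\varepsilon\to0$, then $c\to0$, then $t\to1$, we see that $A$ and $P=L-A$ are nef. Both are therefore trivial on $\pi$-contracted curves. As $X$ has rational singularities, they descend to $X$ [KM, 12.1.4]. By the cone and contraction theorems, $A$ and $P$ are pull-backs of ample classes under contractions $f_1:X\to B_1$ and $f_2:X\to B_2$.

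The map $f_1$ contracts very general leaves of $\mathcal F$, so $\dim B_1\le q$. Hence
$$V=\sum_{i\le q}\binom niA^iP^{n-i},\qquad qV=nA\cdot L^{n-1}=\sum_{i\le q}i\binom niA^iP^{n-i}.$$
All terms are nonnegative, so $A^iP^{n-i}=0$ for $i<q$. Thus $P^{r+1}L^{q-1}=0$, that is, $\dim B_2\le r$.

Since $A+P$ is ample, $(f_1,f_2)$ is finite. Therefore $\dim B_1=q$ and $\dim B_2=r$, the map $(f_1,f_2)$ is surjective, and $f_1$ defines $\mathcal F$.

**Step 6: ramification.** Pull back a rational $r$-form from $B_2$ and restrict it to $\mathcal F$. This shows that $K_{\mathcal F}\sim R+R'$, where $R'$ is $f_2$-vertical and $R\ge0$ is $f_2$-horizontal. A ramification divisor of $(f_1,f_2)$ that dominates both factors is a component of $R$, because $f_1$ is a submersion at its general point.

The divisor $N-A$ is numerically trivial on a general fibre of $f_1$, so $(N-A)A^qP^{r-1}=0$. Also $N-A=P+K_{\mathcal F}+\Delta^h$. Expanding $L^{n-1}=(A+P)^{n-1}$, we find
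$$0\ge\deg N-\frac{qV}n=\binom{n-1}{q-1}(R+\Delta^h)\cdot A^{q-1}P^r\ge0 .$$
So $\deg N=qV/n$. Since $A$ is ample on the fibres of $f_2$, no component of $R+\Delta^h$ dominates $B_2$. This proves Theorem 2.2, and with it Theorem A. ∎

## 6. Proof of Theorem B

Take a log resolution $Z\to X$ with an effective exceptional $\mathbb Q$-divisor $E$ such that $L-E$ is represented by a Kähler form $\omega_Z$. Write $K_Z+\sum a_iD_i=-L$. Let $s_i$ be the section defining $D_i$, and let $\vartheta_i$ be the curvature of a smooth metric on $\mathcal O(D_i)$.

The Kähler–Einstein metric is $\omega=\theta+dd^c\varphi$, with $\theta\ge0$ smooth and $\varphi$ bounded. It is smooth on $Z^\circ=Z\setminus\bigcup D_i$ and satisfies $\omega^n=e^{-\varphi}\prod|s_i|^{-2a_i}dV$ [BBEGZ].

**Approximation.** We use the standard regularization, as in [DGP, §2.1], with the estimates of [BBEGZ, Appendix B]. Take $t_j,\epsilon_j\to0$. Put $L_j=L-t_jE$ and $\theta_j=(1-t_j)\theta+t_j\omega_Z$. There are smooth functions $\psi_j,\varphi_j$, uniformly bounded and converging to $\varphi$ in $C^\infty_{\rm loc}(Z^\circ)$, such that $dd^c\psi_j\ge-C\omega_Z$ and the forms $\omega_j=\theta_j+dd^c\varphi_j$ are Kähler with
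$$\omega_j^n=c_je^{-\psi_j}\prod(|s_i|^2+\epsilon_j^2)^{-a_i}dV .$$
Put $g_{ij}=\epsilon_j^2/(|s_i|^2+\epsilon_j^2)$. Then
$$\vartheta_i+dd^c\log(|s_i|^2+\epsilon_j^2)=b_{ij}+g_{ij}\vartheta_i,\qquad b_{ij}=\frac{\epsilon_j^2}{(|s_i|^2+\epsilon_j^2)^2}\frac{\sqrt{-1}}{2\pi}D's_i\wedge\overline{D's_i}\ \ge0 .$$
Consequently
$$\operatorname{Ric}\omega_j-\omega_j=\alpha_j+\sum a_ib_{ij},\qquad\alpha_j=\theta-\theta_j+dd^c(\psi_j-\varphi_j)+\sum a_ig_{ij}\vartheta_i.\tag{6.1}$$

**Mass near divisors.** Let $\Sigma$ be a reduced divisor and $u=\log|s_\Sigma|^2\le0$. Let $T_j=C\omega_Z+dd^cv_j\ge0$, with $v_j$ smooth and bounded in $L^1(Z)$ and in $L^1(\Sigma)$. The Chern–Levine–Nirenberg inequality and the Poincaré–Lelong formula give
$$\int(-u)\,T_j\wedge\omega_j^{n-1}\le C'\int(1-u)\,T_j\wedge\omega_Z^{n-1}\le C''.\tag{6.2}$$
So $T_j\wedge\omega_j^{n-1}$ has uniformly small mass on small neighbourhoods of $\Sigma$.

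Apply this with $\Sigma=\sum D_i$ and $v_j=0,\psi_j,\varphi_j,e^{\varphi_j}$. Since $\alpha_j$ and $g_{ij}$ tend to zero locally uniformly on $Z^\circ$, we obtain
$$\int|\alpha_j|_{\omega_j}\omega_j^n\to0,\qquad\int g_{ij}\,(\omega_j+\omega_Z+d\varphi_j\wedge d^c\varphi_j)\wedge\omega_j^{n-1}\to0.\tag{6.3}$$
In particular, $\int b_{ij}\wedge\omega_j^{n-1}\to D_i\cdot L^{n-1}$.

**The Chern–Weil formula.** Let $\mathcal E_{L_j}$ be the extension on $Z$ with class $c_1(L_j)$. Locally its dual is $\mathcal O\zeta\oplus\Omega_Z$. Let $\phi_j$ be a local weight of the metric on $L_j$ with curvature $\omega_j$. Tian's metric makes $\zeta+\partial\phi_j$ orthogonal to $\Omega_Z$ and of a suitable constant length. The mean curvature of $\mathcal E_{L_j}$ is then
$$\frac1{n+1}\mathrm{Id}+\frac1n\bigl(0\oplus(\operatorname{Ric}\omega_j-\omega_j)^\sharp\bigr);$$
see [Ti] or [Da, §3.2.3].

Let $\mathcal F\subset\mathcal E_X$ be saturated of corank $p$. Its annihilator defines a saturated subsheaf $\mathcal S\subset\mathcal E_L^\vee$ on $Z$. The bundles $\mathcal E_L$ and $\mathcal E_{L_j}$ are identified outside $E$, by a map with at most simple poles in both directions. So $\mathcal S$ defines saturated subsheaves $\mathcal S_j\subset\mathcal E_{L_j}^\vee$, and $c_1(\mathcal S_j)-c_1(\mathcal S)$ is exceptional with bounded coefficients.

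The Chern–Weil formula reads
$$-c_1(\mathcal S_j)\cdot L_j^{n-1}=\frac p{n+1}L_j^n+\int\operatorname{tr}_{\mathcal S}(\operatorname{Ric}\omega_j-\omega_j)+\|\beta_j\|^2_{L^2}.\tag{6.4}$$
Here $\beta_j$ is the suitably normalized second fundamental form, and $\operatorname{tr}_{\mathcal S}\alpha=\frac1n\operatorname{tr}(\mathrm{pr}_{\mathcal S_j}\alpha^\sharp)\,\omega_j^n$. For $\alpha\ge0$ we have $0\le\operatorname{tr}_{\mathcal S}\alpha\le\alpha\wedge\omega_j^{n-1}$.

Substitute (6.1) into (6.4). By (6.3), the form $\alpha_j$ and the exceptional divisors contribute $o(1)$. The components of $\Delta$ contribute nonnegatively. For a component $D_i$ of $\Delta^v$, we claim that
$$\int\operatorname{tr}_{\mathcal S}b_{ij}\to\deg D_i .$$

Choose a divisor $\Sigma\not\supset D_i$ that contains the exceptional locus and the locus where $\mathcal S$ is not a subbundle. By (6.2) with $v_j=\log(|s_i|^2+\epsilon_j^2)$, the mass of $b_{ij}\wedge\omega_j^{n-1}$ near $\Sigma$ is uniformly small.

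Away from $\Sigma$, invariance of $D_i$ means that locally $D's_i=\xi+s_i\xi'$, with $\xi$ taking values in $\mathcal S$ and $\xi'$ a fixed smooth section of $\mathcal E_L^\vee$. Thus, on compact subsets of $Z\setminus\Sigma$,
$$0\le b_{ij}\wedge\omega_j^{n-1}-\operatorname{tr}_{\mathcal S}b_{ij}\le Cg_{ij}|\xi'|^2\omega_j^n\le C'g_{ij}(\omega_j+\omega_Z+d\varphi_j\wedge d^c\varphi_j)\wedge\omega_j^{n-1}.$$
The claim now follows from (6.3).

Fatou's lemma applied to (6.4) gives
$$\deg\bigl(-c_1(\mathcal S)-\Delta^v\bigr)\ge\frac{p}{n+1}V+\|\beta\|^2_{L^2},$$
where $\beta$ is the second fundamental form for $\omega$. By (2.1), the left side is the degree of $\mathcal E_\rho/\mathcal F_\rho$ divided by $|G|$. So $\mu(\mathcal F_\rho)\le\mu(\mathcal E_\rho)$. If equality holds, then $\beta=0$. The orthogonal projection onto $\mathcal F$ is then holomorphic outside $\Delta$ and a set of codimension two.

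**Extension across $\Delta$.** Consider a general point of a component $\{x_1=0\}$ with coefficient $a$. By [GP], $\omega$ is uniformly equivalent there to the cone metric
$$|x_1|^{-2a}|dx_1|^2+\sum_{l\ge2}|dx_l|^2 .$$
Let $\phi$ be the bounded local weight of $\omega$. On coordinate discs its Laplacian is $O(|x_1|^{-2a})$ in the first direction and $O(1)$ in the others. Green's formula on these discs gives $\partial_1\phi=O(|x_1|^{-a})$, since $0<a<1$, and $\partial_l\phi=O(1)$ for $l\ge2$.

Hence $|\partial\phi|_\omega$ is bounded. So Tian's metric is uniformly equivalent to the one for which the adapted frame $\zeta,x_1^{-a}dx_1,dx_2,\dots,dx_n$ is orthonormal. The projection is therefore bounded in this frame. By Riemann's extension theorem and reflexivity, it extends to a $G$-invariant endomorphism of $\mathcal E_\rho$.

Thus $\mathcal F_\rho$ has an invariant complement. By Lemma 2.1, $\mathcal E_\rho$ is polystable. By iteration, $\mathcal E_\rho=\bigoplus_{i=1}^l\mathcal E_i$ with each $\mathcal E_i$ orbifold stable.

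**The number of summands.** The section $1\in\mathcal O_Y\subset\mathcal E_\rho$ has a nonzero component in each $\mathcal E_i$. Otherwise $\mathcal E_i$ would be, in codimension one, a quotient of $\mathcal T_\rho$ of slope $\frac n{n+1}\mu(\mathcal T_\rho)$, contrary to Theorem A.

So $\dim H^0(\mathcal T_\rho)^G\ge l-1$. These sections are vector fields on $X$ tangent to $\Delta$, and hence $l\le1+\dim\operatorname{Aut}(X,\Delta)$. A K-stable pair has finite automorphism group, so in that case $l=1$. ∎

## 7. Sharpness

**The threshold in Theorem A.** Let $X=\mathbb F_1$ and $\Delta=(1-b)(\Sigma_0+\Sigma_\infty)$, where $\Sigma_0,\Sigma_\infty$ are disjoint sections and $0<b\le1$ is rational. The moment polygon of $L$ is $\{|y|\le b,\ -1\le x\le1+y\}$, with barycentre $(b^2/12,b^2/6)$. The toric formula for $\delta$ [BJ] gives $\delta(X,\Delta)=6/(6+b)$, which tends to $1$ as $b\to0$.

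For the ruling $\mathcal F$ we have $\deg(c_1(\mathcal F)-\Delta^h)=4b=V/2$. If $\mathcal T_\rho$ were polystable, averaging over $G$ would split $T_X\to T_X/\mathcal F$. This would make $\mathbb F_1\to\mathbb P^1$ a trivial bundle. So polystability fails for pairs with $\delta$ arbitrarily close to $1$.

**The hypothesis of Theorem B.** The pair $(\mathbb P^1,\frac23p_1+\frac13p_2+\frac13p_3)$ has $V=2/3$, $\delta=1$ and finite automorphism group. Here $\mathcal E_X\simeq\mathcal O(1)^{\oplus2}$. Consider the subbundle $\mathcal O(1)$ whose map to $T_X$ vanishes at $p_1$. By (2.1) it has orbifold degree $1/3=V/2$.

If $\mathcal E_\rho$ were polystable, this subbundle would have an invariant complement. The last argument of Section 6 would then give a nonzero vector field vanishing at three points. So K-semistability implies polystability of $\mathcal T_\rho$, but not of $\mathcal E_\rho$.

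## References

- [AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).
- [BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. reine angew. Math. 751 (2019).
- [BJ] H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).
- [CP] G. Codogni, Zs. Patakfalvi, *Positivity of the CM line bundle for families of K-stable klt Fano varieties*, Invent. Math. 223 (2021).
- [Da] L. Dailly, *Stability properties of adapted tangent sheaves on Kähler–Einstein log Fano pairs*, arXiv:2601.19608.
- [dB] M. de Borbon, *Kähler–Einstein cone metrics and parabolic bundles*, arXiv:2609.24597.
- [DGP] S. Druel, H. Guenancia, M. Păun, *A decomposition theorem for $\mathbb Q$-Fano Kähler–Einstein varieties*, C. R. Math. 362 (2024); arXiv:2008.05352.
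- [EGA] A. Grothendieck, *Éléments de géométrie algébrique III, seconde partie*, Publ. Math. IHÉS 17 (1963).
- [FO] K. Fujita, Y. Odaka, *On the K-stability of Fano varieties and anticanonical divisors*, Tohoku Math. J. 70 (2018).
- [Fu] T. Fujita, *On Kähler fiber spaces over curves*, J. Math. Soc. Japan 30 (1978).
- [GP] H. Guenancia, M. Păun, *Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors*, J. Differential Geom. 103 (2016).
- [HI] T. Hisamoto, M. Iwai, *The Miyaoka–Yau inequality and the delta invariant for Fano varieties I*, arXiv:2607.25181.
- [HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge, 2010.
- [Hö] A. Höring, *Fano varieties with split tangent sheaf*, arXiv:2602.15427.
- [KM] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).
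- [KST] S. Kebekus, L. Solá Conde, M. Toma, *Rationally connected foliations after Bogomolov and McQuillan*, J. Algebraic Geom. 16 (2007).
- [La] R. Lazarsfeld, *Positivity in algebraic geometry I, II*, Springer, 2004.
- [Li] C. Li, *On the stability of extensions of tangent sheaves on Kähler–Einstein Fano/Calabi–Yau pairs*, arXiv:1803.01734.
- [LX] B. Lehmann, J. Xiao, *Positivity functions for curves on algebraic varieties*, Algebra Number Theory 13 (2019).
- [LXZ] Y. Liu, C. Xu, Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).
- [LZ] Y. Liu, Z. Zhu, *Equivariant K-stability under finite group action*, Internat. J. Math. 33 (2022).
- [Ou] W. Ou, *On generic nefness of tangent sheaves*, Math. Z. 304 (2023).
- [Ti] G. Tian, *On stability of the tangent bundles of Fano varieties*, Internat. J. Math. 3 (1992).
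- [XZ1] C. Xu, Z. Zhuang, *Open problems in K-stability of Fano varieties*, arXiv:2601.15576.
- [XZ2] C. Xu, Z. Zhuang, *Stable degeneration, non-degenerate forms, and Kaledin's conjecture*, with an appendix by H. Guenancia, arXiv:2606.02401.
- [Yu] X. Yuan, *Big line bundles over arithmetic varieties*, Invent. Math. 173 (2008).
- [Zh] Z. Zhuang, *Product theorem for K-stability*, Adv. Math. 371 (2020).
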